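\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\NN}{\mathbb N}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\mm}{\mathfrak m}\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ab}{\mathbf a}\newcommand{\bb}{\mathbf b}
\newcommand{\cb}{\mathbf c}\newcommand{\fb}{\mathbf f}
\newcommand{\gb}{\mathbf g}\newcommand{\hb}{\mathbf h}
\newcommand{\pb}{\mathbf p}\newcommand{\qb}{\mathbf q}
\newcommand{\rb}{\mathbf r}\newcommand{\sv}{\mathbf s}
\newcommand{\ub}{\mathbf u}\newcommand{\vb}{\mathbf v}
\newcommand{\wb}{\mathbf w}\newcommand{\xb}{\mathbf x}
\newcommand{\yb}{\mathbf y}\newcommand{\zb}{\mathbf z}
\DeclareMathOperator{\conv}{conv}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Deg}{Deg}\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Supp}{Supp}
\newtheorem{Theorem}{Theorem}[section]
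\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}

\begin{document}

\title{Ulrich elements in Cohen--Macaulay affine semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an affine semigroup of rank $d$ such that $R=K[H]$ is Cohen--Macaulay. An exponent $\bb$ of the canonical module $\omega_R$ is an Ulrich element if $\omega_R/\xb^\bb R$ is an Ulrich module. Herzog, Jafari and Stamate characterized these elements when $H$ is normal, simplicial and slim. We give a criterion that needs none of the three hypotheses: $\bb$ is an Ulrich element if and only if $\mm\omega_R^2$ contains no monomial $\xb^{\bb+\vb_1+\dots+\vb_{d-1}}$, where $\vb_1,\dots,\vb_{d-1}$ span a simplex of the Newton boundary of a facet of $H$. For all normal semigroups of rank three we turn this into an arithmetic criterion, and we list the three-dimensional isolated cyclic quotient singularities that have an Ulrich element.
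\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a positive affine semigroup which generates the group $\ZZ^d$, $d\geq2$, and let $C$ be its cone. Assume that the semigroup ring $R=K[H]$ over the field $K$ is Cohen--Macaulay, and let $\mm$ be its graded maximal ideal. The canonical module $\omega_R$ is spanned by the monomials with exponents in a set $\omega_H\subset\ZZ^d$. For normal $H$ this is the set of lattice points in the interior of $C$.

Almost Gorenstein rings were introduced in dimension one by Barucci and Fr\"oberg \cite{BF}, and in any dimension by Goto, Takahashi and Taniguchi \cite{GTT}. The multigraded version is due to Herzog, Jafari and Stamate \cite{HJS}. Following them, we call $\bb\in\omega_H$ an \emph{Ulrich element} if
\[
E=\omega_R/\xb^\bb R
\]
is an Ulrich module, that is, if its minimal number of generators $\mu(E)$ equals its multiplicity $e(E)$ with respect to $\mm$.

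Suppose that $H$ is normal and simplicial, with extremal rays $\ab_1,\dots,\ab_d$, and let $J$ be the ideal generated by the binomials $\xb^{\ab_i}-\xb^{\ab_j}$. The semigroup is called \emph{slim} if every nonzero element of $H\cap\partial C$ has coordinate sum at least one in the basis $\ab_1,\dots,\ab_d$. Under this hypothesis $J$ is a reduction of $\mm$ on $E$, and \cite[Theorem 3.2]{HJS} states that $\bb$ is an Ulrich element if and only if
\begin{equation}\label{eq:HJS}
\mm\omega_R\subseteq \xb^\bb R+J\omega_R .
\end{equation}
Combinatorial and arithmetic forms of this test are given in \cite{HJS} for $d=2$. Eto, Matsuoka, Numata and Watanabe \cite{EMNW} went on to Cohen--Macaulay simplicial semigroups. They extended Nari's symmetry criterion \cite{Nari} and determined the normal semigroups of rank two with an Ulrich element. They work with the multiplicity $e(J,E)$ in place of $e(E)$. Their condition implies that $E$ is an Ulrich module, and they prove the converse for slim semigroups.

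In this paper we characterize the Ulrich elements of every Cohen--Macaulay affine semigroup. Put $H_+=H\setminus\{0\}$. A \emph{Newton simplex} is a set $\tau$ of $d-1$ linearly independent elements of $H$ lying on a bounded face of $\conv(H_+)$ that is contained in $\partial C$. We write $\vb_\tau$ for the sum of the elements of $\tau$.

\medskip
\noindent{\bf Theorem~\ref{main}.} For $\bb\in\omega_H$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\bb$ is an Ulrich element;
\item[(ii)] $\bb+\vb_\tau\notin H_++\omega_H+\omega_H$ for every Newton simplex $\tau$;
\item[(iii)] $\bb+\vb_\tau\notin H_++\omega_H+\omega_H$ for all maximal simplices $\tau$ of some triangulation of $\partial C$ with vertices in $H_+$.
\end{enumerate}
\medskip

For a numerical semigroup, with $\tau=\emptyset$ and $-\bb$ the Frobenius number, condition (ii) is a reformulation of the almost symmetry of \cite{BF}. For a slim semigroup the theorem replaces \eqref{eq:HJS} by $d$ membership tests (Corollary~\ref{slim}).

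A different criterion is indeed needed, since \eqref{eq:HJS} does not characterize Ulrich elements without slimness. In Example~\ref{seven} the semigroup is normal and simplicial and $E$ is an Ulrich module, yet $e(J,E)>e(E)$. The authors of \cite{EMNW} remark in their Section~4 that they have no example with these last two properties.

The main tool is Theorem~\ref{expansion}, which expands any element of $E$ as a sum of Taylor polynomials, one for each maximal simplex of a triangulation of $\partial C$. At a generator of $E$ the expansion counts that generator, and far inside a simplicial cone it counts the contribution of that cone to $e(E)$.

In Section~\ref{sec:three} we take $H$ normal of rank three, not necessarily simplicial. Let $\ub_i$ be the elements of the Hilbert basis on $\partial C$, in cyclic order, and let $m_i=|\det(\bb,\ub_i,\ub_{i+1})|$. The explicit lattice points $\zb_i^{\pm}$ below are defined in \eqref{eq:z}.

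\medskip
\noindent{\bf Theorem~\ref{three}.} An element $\bb\in\omega_H$ is an Ulrich element if and only if, for all $i$:
\begin{enumerate}
\item[(a)] the only lattice points of $\conv(0,\bb,\ub_i,\ub_{i+1})$ are its vertices;
\item[(b)] if $\ub_i$ is extremal and $m_{i-1},m_i\geq2$, then $\zb_i^-+\zb_i^+\neq\bb+s\ub_i$ for all integers $s\leq1$;
\item[(c)] if $m_i\geq3$, then $(\pb-\qb+k\rb)/m_i\notin H$ for all orderings $(\pb,\qb,\rb)$ of $\bb,\ub_i,\ub_{i+1}$ and all integers $-1\leq k\leq m_i-2$.
\end{enumerate}
\medskip

In Section~\ref{sec:cyclic} we deduce that a non-Gorenstein isolated cyclic quotient singularity of dimension three has an Ulrich element exactly when it is of type $\frac1N(1,-q,\frac{N+q-1}{2})$ and the Hirzebruch--Jung continued fraction of $N/q$ has only even entries.

As in \cite{HJS}, all results concern embeddings of $R$ into $\omega_R$ given by a monomial.

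\section{Background on canonical modules and Newton polyhedra}

Throughout, $H$, $C$, $R$, $\bb$ and $E$ are as in the introduction, and $n=d-1$. For a $\ZZ^d$-graded module $M$ we set $\Deg M=\{\cb: M_\cb\neq0\}$. The graded prime ideals of $R$ are the ideals $\pp_F=(\xb^\hb:\hb\in H\setminus F)$, where $F$ is a face of $C$. We put $H_F=H+\ZZ(H\cap F)$.

The local cohomology of $R$ is computed by the Ishida complex, whose terms are direct sums of the rings $K[H_F]$; see \cite[Theorem 6.2.5]{BH}. In particular, $H^d_\mm(R)$ is the quotient of $K[\ZZ^d]$ by the sum of the $K[H_F]$ over all facets $F$. Its graded dual $\omega_R$ is spanned by the monomials with exponents in
\begin{equation}\label{eq:omega}
\omega_H=\{\cb\in\ZZ^d: -\cb\notin H_F\text{ for all facets $F$ of $C$}\}.
\end{equation}
The exponents of the minimal generators of $\omega_R$ form the set $G(\omega_H)=\omega_H\setminus(H_++\omega_H)$. Those of $E$ form the set $G(E)=G(\omega_H)\setminus\{\bb\}$.

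The module $E$ is annihilated by a monomial. By the depth lemma it is zero or Cohen--Macaulay of dimension $n$, so $\mu(E)\leq e(E)$. The zero module counts as an Ulrich module. Since $H^n_\mm(E)$ embeds into $H^d_\mm(\xb^\bb R)$, we have
\begin{equation}\label{eq:lc}
\Deg H^n_\mm(E)\subseteq\bb-\omega_H.
\end{equation}

The numbers $\mu(E)$ and $e(E)$ are obtained by counting monomials, so they do not depend on $K$. In each degree, the Ishida complex is obtained from a finite complex of finitely generated free abelian groups by tensoring with $K$. Hence $\QQ[H]$ is Cohen--Macaulay whenever $K[H]$ is. \emph{We may and do assume that $K=\QQ$.}

\begin{Definition}
A \emph{boundary triangulation} is a finite simplicial complex $\Sigma$ whose faces are linearly independent subsets of $H_+$, such that the cones $\RR_{\geq0}\sigma$, $\sigma\in\Sigma$, have union $\partial C$ and satisfy $\RR_{\geq0}\sigma\cap\RR_{\geq0}\sigma'=\RR_{\geq0}(\sigma\cap\sigma')$. It is a \emph{Newton triangulation} if its maximal faces are Newton simplices.
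\end{Definition}

We write $\Sigma_j$ for the set of faces with $j$ elements, and $\vb_\sigma$ for the sum of the elements of $\sigma$. The complex $\Sigma$ is a sphere of dimension $n-1$. For a proper face $F$ of $C$, the faces of $\Sigma$ contained in $F$ triangulate $F$.

Let $P=\conv(H_+)$ be the Newton polyhedron. Each ray in $C$ from the origin meets the union of the bounded faces of $P$ exactly once, at the point where it enters $P$. So Newton triangulations are the triangulations, with vertices in $H$, of the complex of bounded faces of $P$ contained in $\partial C$. They exist, and any Newton simplex $\tau$ belongs to one of them: take the regular triangulation for heights that vanish on $\tau$ and are positive and generic on the other points.

For $\sigma\in\Sigma$ let $E_\sigma$ be the localization of $E$ at the monomial $\xb^{\vb_\sigma}$. Let $\tau\in\Sigma_n$. Then $\vb_\tau$ is in the relative interior of a facet $F$, and inverting $\xb^{\vb_\tau}$ inverts all monomials with exponents in $H\cap F$. Thus
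\[
\Deg E_\tau=(\omega_H+\ZZ(H\cap F))\setminus(\bb+H_F).
\]
This is a union of cosets of $\ZZ\tau$, and we denote their number by $e_\tau$. We also consider the finite set
\[
S_\tau=\{\sv\in\omega_H:\ \bb+\vb_\tau-\sv\in\omega_H\}.
\]
If $\sv\in S_\tau$, then $\sv-\bb-\vb_\tau\notin H_F$ by \eqref{eq:omega}, so $\sv\notin\bb+H_F$. Therefore
\begin{equation}\label{eq:S}
S_\tau\subseteq\Deg E\cap\Deg E_\tau.
\end{equation}

\begin{Lemma}\label{mult}
For any boundary triangulation the numbers $e_\tau$ are finite, and $e(E)\leq\sum_{\tau\in\Sigma_n}e_\tau$.
\end{Lemma}

\begin{proof}
Let $\tau$ lie in the facet $F$. The only graded primes of $K[H_F]$ are zero and the extension of $\pp_F$. So $E_\tau$ has a finite filtration whose factors are shifts of $K[\ZZ(H\cap F)]$, and their number is the length $\ell_F$ of $E_{\pp_F}$. This gives $e_\tau=\ell_F\,[\ZZ(H\cap F):\ZZ\tau]$.

By the associativity formula, $e(E)=\sum_F\ell_F\,e(K[H\cap F])$. By \cite[Chapter 5, Theorem 3.14]{GKZ}, $e(K[H\cap F])$ is the normalized volume of $F\setminus P$ with respect to the lattice $\ZZ(H\cap F)$. The simplices $\conv(\{0\}\cup\tau)$ with $\tau\subset F$ cover $F\setminus P$, and they have normalized volumes $[\ZZ(H\cap F):\ZZ\tau]$.
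\end{proof}

\section{A Taylor expansion along a triangulation}

Fix a boundary triangulation $\Sigma$ and a total order on its vertices. For $\vb\in\sigma$ let $\epsilon(\vb,\sigma)=(-1)^{|\{\wb\in\sigma:\,\wb<\vb\}|}$, and write $X_\vb=\xb^\vb$. For an $R$-module $M$ we consider the following variant of the \v Cech and Ishida complexes:
\[
L^j(M)=\bigoplus_{\sigma\in\Sigma_j}M_\sigma,\qquad 0\leq j\leq n.
\]
The component $M_{\sigma\setminus\vb}\to M_\sigma$ of the differential $\partial$ is $\epsilon(\vb,\sigma)$ times the natural map. The same definition applies to $\gr_\mm(R)$-modules, where $X_\vb$ means the class of $\xb^\vb$ in $\mm/\mm^2$.

\begin{Lemma}\label{cech}
\begin{enumerate}
\item[(a)] The cohomology of $L^\bullet(E)$ is $H^\bullet_\mm(E)$.
\item[(b)] If $\Sigma$ is a Newton triangulation, then the cohomology of $L^\bullet(\gr_\mm E)$ is the local cohomology of $\gr_\mm E$ at the graded maximal ideal of $\gr_\mm R$.
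\end{enumerate}
\end{Lemma}

\begin{proof}
Let $(B,M)$ be $(R,E)$ or $(\gr_\mm R,\gr_\mm E)$, graded by $\ZZ^d$ or $\ZZ^{d+1}$, and let $\nn$ be the graded maximal ideal of $B$. For a graded prime $\pp\in\Supp M$ let $\Sigma(\pp)$ be the subcomplex induced on the vertices $\vb$ with $X_\vb\notin\pp$. We claim that $\Sigma(\pp)$ is contractible if $\pp\neq\nn$.

In case (a), $\pp=\pp_F$ for a nonzero proper face $F$, and $\Sigma(\pp)$ triangulates a cross-section of $F$. In case (b) we use that the Rees algebra $R[\mm t]$ is an affine semigroup ring, whose cone is the closed cone over $P\times\{1\}$. The preimage of $\pp$ contains $\mm$, so it corresponds to the cone over a bounded face $\Gamma$ of $P$. Let $\cb$ be the sum of the vertices of $\Gamma$, and $j$ their number. If $\cb$ were interior to $C$, then a power of $\xb^\cb$ would annihilate $E$. So a power of $\xb^\cb t^j\notin\pp$ would annihilate $M$, which is impossible. Hence $\Gamma\subset\partial C$, and $\Sigma(\pp)$ triangulates $\Gamma$. This proves the claim.

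Let $I^\bullet$ be the minimal graded injective resolution of $M$. Its terms are direct sums of shifts of the graded injective hulls $I$ of $B/\pp$, for graded primes $\pp\in\Supp M$; see \cite{GW}. On such a hull, $X_\vb$ is bijective if $X_\vb\notin\pp$ and locally nilpotent otherwise. So $L^\bullet(I)$ is the augmented cochain complex of $\Sigma(\pp)$ with coefficients in $I$. It is exact for $\pp\neq\nn$, and it is $I$ in degree zero for $\pp=\nn$. The double complex $L^\bullet(I^\bullet)$ now shows that $L^\bullet(M)$ and $H^0_\nn(I^\bullet)$ have the same cohomology.
\end{proof}

Set $L^j=L^j(E)$ for $j\leq n$, and $L^{n+1}=H^n_\mm(E)$. As $E$ is zero or Cohen--Macaulay of dimension $n$, we obtain an exact sequence of graded $R$-modules
\begin{equation}\label{eq:exact}
0\to E=L^0\xrightarrow{\partial}L^1\xrightarrow{\partial}\cdots\xrightarrow{\partial}L^n\xrightarrow{\partial}L^{n+1}\to0 .
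\end{equation}
For $k\in\NN^\sigma$ we write $X^k=\prod_{\vb\in\sigma}X_\vb^{k_\vb}$. For $z\in E$, the symbol $z/X^{k+1}$ denotes the element $z/\prod_{\vb\in\sigma}X_\vb^{k_\vb+1}$ of the summand $E_\sigma$.

The next formula is modelled on the Bergman--Weil expansion from the theory of residues. The maps in it come from the standard construction of higher homotopies.

\begin{Theorem}\label{expansion}
There are $K$-linear maps $\psi_\tau\colon H^n_\mm(E)\to E$ for $\tau\in\Sigma_n$, homogeneous of degree $\vb_\tau$, such that
\[
z=\sum_{\tau\in\Sigma_n}\ \sum_{k\in\NN^\tau}X^k\,\psi_\tau\partial(z/X^{k+1})\qquad\text{for all }z\in E.
\]
\end{Theorem}

\begin{proof}
Write $[\psi,X]=\psi X-X\psi$. By induction on $j$ we construct $K$-linear maps $\psi_\sigma\colon L^{j+1}\to E$ of degree $\vb_\sigma$, for $\sigma\in\Sigma_j$, such that $\psi_\emptyset\partial=\mathrm{id}_E$ and
\begin{equation}\label{eq:psi}
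\psi_\sigma\partial=\sum_{\vb\in\sigma}\epsilon(\vb,\sigma)\,[\psi_{\sigma\setminus\vb},X_\vb]\quad\text{on }L^j,\text{ for }j\geq1.
\end{equation}
The map $\psi_\emptyset$ exists because $\partial$ is injective on $L^0$. For $j\geq1$ let $\varphi$ be the right hand side of \eqref{eq:psi}. If $j=1$, then $\varphi\partial=[\mathrm{id},X_\vb]=0$. If $j\geq2$, then
\[
\varphi\partial=\sum_{\vb\neq\wb}\epsilon(\vb,\sigma)\,\epsilon(\wb,\sigma\setminus\vb)\,
\bigl[[\psi_{\sigma\setminus\{\vb,\wb\}},X_\wb],X_\vb\bigr]=0,
\]
since interchanging $\vb$ and $\wb$ preserves the double commutator and changes the sign. By the exactness of \eqref{eq:exact}, $\varphi$ factors through $\partial L^j$. Extending by zero on a graded vector space complement of $\partial L^j$ in $L^{j+1}$, we get $\psi_\sigma$.

For $z\in E$ and $0\leq j\leq n$ put
\[
T_j=\sum_{\sigma\in\Sigma_j}\ \sum_{k\in\NN^\sigma}X^k\,\psi_\sigma\partial(z/X^{k+1}).
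\]
This sum and the ones below are finite, since for any $\cb$ only finitely many $\hb\in H$ satisfy $\cb-\hb\in\Deg E$. We have $T_0=z$, so it suffices to show that $T_j=T_{j-1}$. For $\vb\in\sigma$, $\rho=\sigma\setminus\vb$ and $y\in E_\sigma$ there is a telescoping sum
\[
\sum_{i\geq0}X_\vb^i\,[\psi_\rho,X_\vb](y/X_\vb^{i+1})=\psi_\rho(y).
\]
We substitute \eqref{eq:psi} in $T_j$ and sum first over $k_\vb$. This gives
\[
T_j=\sum_{\rho\in\Sigma_{j-1}}\ \sum_{k\in\NN^\rho}X^k\,\psi_\rho\Bigl(\sum_{\vb:\ \rho\cup\vb\in\Sigma_j}\epsilon(\vb,\rho\cup\vb)\,(z/X^{k+1})_{\rho\cup\vb}\Bigr),
\]
where the subscript denotes the image in $E_{\rho\cup\vb}$. The inner sum is $\partial(z/X^{k+1})$, so $T_j=T_{j-1}$.
\end{proof}

\begin{Corollary}\label{count}
There are numbers $\iota(\tau,\sv)\in\QQ$, for $\tau\in\Sigma_n$ and $\sv\in S_\tau$, such that
\begin{equation}\label{eq:count}
\sum_{\tau\in\Sigma_n}\ \sum_{\sv\in S_\tau\cap(\cb-\NN\tau)}\iota(\tau,\sv)=1\qquad\text{for all }\cb\in\Deg E.
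\end{equation}
\end{Corollary}

\begin{proof}
For $\sv\in\Deg E$ define $\iota(\tau,\sv)$ by $\psi_\tau\partial(\xb^\sv/\xb^{\vb_\tau})=\iota(\tau,\sv)\xb^\sv$. If this number is nonzero, then $\sv-\vb_\tau\in\Deg H^n_\mm(E)$, and \eqref{eq:lc} gives $\sv\in S_\tau$.

Apply Theorem~\ref{expansion} to $z=\xb^\cb$. For the term indexed by $\tau$ and $k$, put $\sv=\cb-\sum k_\vb\vb$. If $\sv\notin\Deg E$, the term vanishes for degree reasons. Otherwise $z/X^{k+1}=\xb^\sv/\xb^{\vb_\tau}$, and the term is $\iota(\tau,\sv)\xb^\cb$.
\end{proof}

\section{A criterion for Ulrich elements}

\begin{Theorem}\label{main}
Let $H$ be a positive affine semigroup of rank $d\geq2$ such that $K[H]$ is Cohen--Macaulay, and let $\bb\in\omega_H$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\bb$ is an Ulrich element;
\item[(ii)] $\bb+\vb_\tau\notin H_++\omega_H+\omega_H$ for every Newton simplex $\tau$;
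\item[(iii)] there is a boundary triangulation $\Sigma$ such that $\bb+\vb_\tau\notin H_++\omega_H+\omega_H$ for every $\tau\in\Sigma_{d-1}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Note that the condition on $\tau$ in (ii) and (iii) says that $S_\tau\subseteq G(\omega_H)$. By \eqref{eq:S} this is the same as $S_\tau\subseteq G(E)$.

(i)$\Rightarrow$(ii): Choose a Newton triangulation $\Sigma$ containing $\tau$. Assume that some $\sv\in S_\tau$ is not in $G(E)$, so that $0\neq\xb^\sv\in\mm E$. Consider the element
\[
z=\xb^\sv/\xb^{\vb_\tau}\in E_\tau\subseteq L^n,
\]
of degree $\yb=\sv-\vb_\tau\in\bb-\omega_H$.

We first show that $z\notin\partial L^{n-1}$. By \eqref{eq:omega}, $\yb\notin\bb+H_F$ for all facets $F$, so $L^\bullet(\xb^\bb R)_\yb=0$. Hence $L^\bullet(E)_\yb=L^\bullet(\omega_R)_\yb$ is a subcomplex of $L^\bullet(K[\ZZ^d])_\yb$, which is the augmented cochain complex of the sphere $\Sigma$. There $z$ becomes the cochain dual to the single maximal face $\tau$. It is not a coboundary, since it does not vanish on the fundamental cycle.

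Now we use (i) to show that $z\in\partial L^{n-1}$. For $j\in\ZZ$ let
\[
\Fil^jE_\sigma=\bigcup_{t\geq0}\ (\mm^{j+t|\sigma|}E)/\xb^{t\vb_\sigma},
\]
where $\mm^i=R$ for $i\leq0$. This is a filtration of the complex $L^\bullet(E)$, and since direct limits are exact, the associated graded complex is $L^\bullet(\gr_\mm E)$. In each $\ZZ^d$-degree, $\Fil^j$ vanishes for large $j$. Indeed, there is a linear form $\nu$ with $\nu\geq1$ on $H_+$ and $\nu=1$ on $\sigma$, and then $\nu\geq j+\min\nu(\omega_H)$ on $\Deg\Fil^jE_\sigma$.

As $E$ is an Ulrich module and $K$ is infinite, there is an $E_\mm$-regular sequence $f_1,\dots,f_n$ with $\mm E_\mm=(f_1,\dots,f_n)E_\mm$; see \cite[Proposition 2.2]{GTT}. Thus $\gr_\mm E\cong(E/\mm E)[T_1,\dots,T_n]$ by \cite[Theorem 1.1.8]{BH}, and its $n$th local cohomology vanishes in degrees greater than $-n$. By Lemma~\ref{cech}(b),
\[
\Fil^jL^n=\partial\Fil^jL^{n-1}+\Fil^{j+1}L^n\qquad\text{for all }j\geq1-n.
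\]
Since $z\in\Fil^{1-n}L^n$, we get $z\in\partial L^{n-1}$, a contradiction.

(ii)$\Rightarrow$(iii): Take a Newton triangulation.

(iii)$\Rightarrow$(i): We compute the sum of all the numbers $\iota(\tau,\sv)$ from Corollary~\ref{count} in two ways.

If $\cb\in G(E)$, then only $\sv=\cb$ can occur in \eqref{eq:count}. By hypothesis all the sets $S_\tau$ lie in $G(E)$. So summing \eqref{eq:count} over $\cb\in G(E)$ gives
\[
\sum_{\tau}\sum_{\sv\in S_\tau}\iota(\tau,\sv)=\mu(E).
\]

Next fix $\tau\in\Sigma_n$ and a coset $Z\subseteq\Deg E_\tau$ of $\ZZ\tau$. Let $\cb_0\in Z$ and $\cb=\cb_0+t\vb_\tau$ with $t$ large. Then $\cb\in\Deg E$. For $\tau'\neq\tau$ the vector $\vb_\tau$ is outside the closed cone $\RR_{\geq0}\tau'$, so the finite set $S_{\tau'}$ does not meet $\cb-\NN\tau'$. Moreover, $S_\tau\cap(\cb-\NN\tau)=S_\tau\cap Z$. Hence \eqref{eq:count} reads $\sum_{\sv\in S_\tau\cap Z}\iota(\tau,\sv)=1$. Summing over $Z$ and $\tau$, and using \eqref{eq:S}, we get
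\[
\sum_{\tau}\sum_{\sv\in S_\tau}\iota(\tau,\sv)=\sum_\tau e_\tau .
\]
By Lemma~\ref{mult} it follows that $\mu(E)\geq e(E)$, so $E$ is an Ulrich module.
\end{proof}

The symmetry of the generators of the canonical module, found in \cite{Nari} for numerical semigroups and in \cite{EMNW} for simplicial ones, takes the following form in general.

\begin{Corollary}\label{symmetry}
Let $\Sigma$ be any Newton triangulation. Then $\bb$ is an Ulrich element if and only if
\[
G(\omega_H)\setminus\{\bb\}=\bigcup_{\tau\in\Sigma_n}S_\tau.
\]
Here each $S_\tau$ is stable under the involution $\sv\mapsto\bb+\vb_\tau-\sv$.
\end{Corollary}

\begin{proof}
The inclusion $\subseteq$ always holds, by \eqref{eq:count} applied to $\cb\in G(E)$. By Theorem~\ref{main}, the other inclusion is equivalent to the Ulrich property.
\end{proof}

\begin{Corollary}\label{slim}
Let $H$ be normal, simplicial and slim, with extremal rays $\ab_1,\dots,\ab_d$. Then $\bb\in\omega_H$ is an Ulrich element if and only if
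\[
\bb+\sum_{j\neq i}\ab_j\notin H_++\omega_H+\omega_H\qquad\text{for }i=1,\dots,d.
\]
\end{Corollary}

\begin{proof}
By slimness the sets $\{\ab_j:j\neq i\}$ are the maximal faces of a Newton triangulation.
\end{proof}

\section{Ulrich elements of normal semigroups in dimension $3$}\label{sec:three}

In this section $H=C\cap\ZZ^3$ is normal and $\bb\in\omega_H$.

\begin{Notation}
Let $\ub_i$ be the elements of the Hilbert basis of $H$ on $\partial C$, indexed cyclically. We call $\ub_i$ \emph{extremal} if it spans an extremal ray of $C$. We recall some facts on two-dimensional cones, see \cite[Section 2.6]{Fulton}. The pairs $\{\ub_i,\ub_{i+1}\}$ form a Newton triangulation, and each is a basis for the lattice of the facet containing it. If $\ub_i$ is not extremal, then $\ub_{i-1}+\ub_{i+1}=\kappa_i\ub_i$ for an integer $\kappa_i\geq2$.

Put $\Delta_i=\conv(0,\bb,\ub_i,\ub_{i+1})$ and $m_i=|\det(\bb,\ub_i,\ub_{i+1})|$. If
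\[
\cb=\beta\bb+\lambda\ub_i+\lambda'\ub_{i+1},
\]
we call $\beta,\lambda,\lambda'$ the \emph{$i$-coordinates} of $\cb$, and we set
\[
\beta_i(\cb)=\beta,\qquad D_i(\cb)=\lfloor\lambda\rfloor+\lfloor\lambda'\rfloor.
\]
\end{Notation}

The form $\beta_i$ is nonnegative on $H$ and positive on $\omega_H$. It identifies the group $G_i=\ZZ^3/(\ZZ\bb+\ZZ\ub_i+\ZZ\ub_{i+1})$ with $\frac1{m_i}\ZZ/\ZZ$. Since $\{\ub_i,\ub_{i+1}\}$ is a Newton simplex,
\begin{equation}\label{eq:facet}
D_i(\hb)\geq1\quad\text{if }\hb\in H_+\text{ and }\beta_i(\hb)=0.
\end{equation}

A lattice tetrahedron is \emph{empty} if its only lattice points are its vertices. By White's theorem \cite{White} (see also \cite{MS}), $\Delta_i$ is empty if and only if $(\pb-\qb+k\rb)/m_i\in\ZZ^3$ for some ordering $(\pb,\qb,\rb)$ of $\bb,\ub_i,\ub_{i+1}$ and some $k$ coprime to $m_i$. In that case:
\begin{enumerate}
\item[(W1)] each $i$-coordinate induces an isomorphism $G_i\to\frac1{m_i}\ZZ/\ZZ$;
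\item[(W2)] there are two $i$-coordinates whose sum is integral on $\ZZ^3$.
\end{enumerate}
If $\Delta_{i-1}$ and $\Delta_i$ are empty and $m_{i-1},m_i\geq2$, then by (W1) there are unique lattice points
\begin{equation}\label{eq:z}
\zb_i^-=\frac{\gamma'\bb+\alpha'\ub_i+\ub_{i-1}}{m_{i-1}},\qquad
\zb_i^+=\frac{\gamma\bb+\alpha\ub_i+\ub_{i+1}}{m_i}
\end{equation}
with integers $0<\alpha',\gamma'<m_{i-1}$ and $0<\alpha,\gamma<m_i$.

\begin{Theorem}\label{three}
The element $\bb$ is an Ulrich element if and only if the following hold for all $i$:
\begin{enumerate}
\item[(a)] $\Delta_i$ is empty;
\item[(b)] if $\ub_i$ is extremal and $m_{i-1},m_i\geq2$, then $\zb_i^-+\zb_i^+\neq\bb+s\ub_i$ for all integers $s\leq1$;
\item[(c)] if $m_i\geq3$, then $(\pb-\qb+k\rb)/m_i\notin H$ for all orderings $(\pb,\qb,\rb)$ of $\bb,\ub_i,\ub_{i+1}$ and all integers $-1\leq k\leq m_i-2$.
\end{enumerate}
\end{Theorem}

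Adding multiples of $\rb$, one sees that (c) then holds for all $k\leq m_i-2$.

We prepare the proof with four lemmas, \emph{in all of which we assume (a), (b) and (c)}. They describe how $D_l$ changes with $l$. When $l$ is fixed we write
\[
\gb=\ub_{l-1},\qquad\ub=\ub_l,\qquad\fb=\ub_{l+1},\qquad \zb^\pm=\zb_l^\pm .
\]
The symbols $m',\beta',D'$ refer to the index $l-1$, and $m,\beta,D$ to the index $l$.

The images of the pairs $\{\ub_i,\ub_{i+1}\}$ span a complete fan in the plane $\RR^3/\RR\bb$. So we may choose the sign of the linear form $\phi_l=\pm\det(\bb,\ub,\cdot)$ such that $\phi_l(\gb)=m'$ and $\phi_l(\fb)=-m$. By (W1), its kernel in $\ZZ^3$ is $\ZZ\bb+\ZZ\ub$. Comparing values at $\bb,\ub,\gb$ gives $\beta=\beta'+\beta(\gb)\phi_l/m'$. Hence
\begin{equation}\label{eq:mono}
\beta'(\cb)\leq\beta(\cb)\quad\text{if }\phi_l(\cb)>0.
\end{equation}

\begin{Lemma}\label{wall}
Suppose $m,m'\geq2$. Let $\cb\in H$ with $k=\phi_l(\cb)>0$ and $\beta(\cb)<1$. Write $\cb=k\zb^--t\bb+y\ub$ with $t,y\in\ZZ$. Then
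\begin{enumerate}
\item[(1)] $\zb^-+\zb^+=\bb+s\ub$ for an integer $s\geq2$;
\item[(2)] $D(\cb)\geq y+k-1$;
\item[(3)] $D(\cb)\geq D'(\cb)-1$, and $D(\cb)\geq D'(\cb)$ if $\beta'(\cb)>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\phi_l(\zb^-)=1$ and $\phi_l(\zb^+)=-1$, the integers $t,y$ exist, and $\zb^-+\zb^+=t'\bb+s\ub$ with $t',s\in\ZZ$. From $0\leq\beta'(\cb)<k-t$ we get $t\leq k-1$. Then $1>\beta(\cb)\geq k\beta(\zb^-)-k+1$, so $\beta(\zb^-)<1$. Therefore the positive integer $t'=\beta(\zb^-)+\beta(\zb^+)$ equals $1$.

If $\ub$ is extremal, then $s\geq2$ by (b). Otherwise $m=m'$, and \eqref{eq:z} gives $\gamma+\gamma'=m$ and $s=(\alpha+\alpha'+\kappa_l)/m$. By emptiness, $\gamma+\alpha+1>m$ and $\gamma'+\alpha'+1>m$. Hence $s>1$, which proves (1).

Using (1) and $\alpha\leq m-1$ we obtain
\[
D(\cb)=y+ks-\lceil k\alpha/m\rceil-\lceil k/m\rceil\geq y+2k-(k+1).
\]
This is (2). Finally, $D'(\cb)=y+\lfloor k\alpha'/m'\rfloor+\lfloor k/m'\rfloor\leq y+k$, and the inequality is strict unless $m'$ divides $k$. If $\beta'(\cb)>0$, then $\beta'(\cb)\notin\ZZ$ by \eqref{eq:mono}, so $k/m'\notin\ZZ$ by (W1). This gives (3).
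\end{proof}

Let $\cb\in H$ and fix an index $j$. After reversing the cyclic order if necessary, there is $i\leq j$ such that the $i$-coordinates of $\cb$ are nonnegative and $\phi_l(\cb)>0$ for $i<l\leq j$. Indeed, if the image of $\cb$ in $\RR^3/\RR\bb$ is in the $j$th cone, take $i=j$. Otherwise join it by a segment to a general interior point of that cone, and list the cones whose interiors the segment meets. We call $i,\dots,j$ a \emph{walk} for $\cb$. By \eqref{eq:mono}, $\beta_i(\cb)\leq\dots\leq\beta_j(\cb)$.

\begin{Lemma}\label{interior}
If $\cb\in\omega_H$ and $\beta_j(\cb)<1$, then $D_j(\cb)\geq0$.
\end{Lemma}

\begin{proof}
Along a walk we have $0<\beta_l(\cb)<1$, hence $m_l\geq2$. By Lemma~\ref{wall}(3), $D_j(\cb)\geq D_i(\cb)\geq0$.
\end{proof}

\begin{Lemma}\label{special}
Suppose $m\geq3$ and $\wb=(\delta\bb+a\ub-\fb)/m\in H$, with integers $0<\delta<m$ and $a<m$. Then $a=m-\delta$.
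\end{Lemma}

\begin{proof}
If $\delta=1$, then (c) gives $a=m-1$. Let $\delta\geq2$. By (W2), $a\equiv1$ or $a\equiv-\delta$ modulo $m$. If $a\equiv1$, then $a\leq1$, so $(\ub-\fb+\delta\bb)/m\in\wb+\NN\ub\subset H$, and (c) gives $\delta=m-1$. Thus $a\equiv-\delta$ in both cases.

Assume $a\neq m-\delta$. Then $a\leq-\delta$, so $\delta(\bb-\ub)-\fb\in C$. As $\delta$ is coprime to $m$ by (W1) and $\delta\neq1$, there is $1\leq k\leq m-2$ with $k\delta\equiv-1$. The point $(\bb-\ub+k\fb)/m$ differs from $-k\wb$ by an integer combination of $\bb,\ub,\fb$, so it is a lattice point. It lies in $C$, because
\[
\delta(\bb-\ub+k\fb)=(\delta(\bb-\ub)-\fb)+(k\delta+1)\fb.
\]
This contradicts (c).
\end{proof}

Points on $\partial C$ can violate the conclusion of Lemma~\ref{interior}, but in the case we need they do so in only one way. We say that $\hb$ is \emph{$l$-critical} if there are integers $\delta,r\geq1$ with $r\delta<m_l$ such that
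\begin{equation}\label{eq:critical}
\wb=\frac{\delta\bb+(m_l-\delta)\ub_l-\ub_{l+1}}{m_l}\in\ZZ^3\quad\text{and}\quad\hb=\ub_l+r(\wb-\ub_l).
\end{equation}
Then $\hb$ has $l$-coordinates $(\theta,1-\theta,-r/m_l)$ with $\theta=r\delta/m_l$, so $D_l(\hb)=-1$. As $\wb$ generates $G_l$, the sum of the first two $l$-coordinates is integral on $\ZZ^3$.

\begin{Lemma}\label{boundary}
Let $\hb\in H$ with $0<\beta_j(\hb)<1$, where $m_j\geq3$, and let $i,\dots,j$ be a walk for $\hb$. Then $D_j(\hb)\geq0$, or $\hb$ is $j$-critical.
\end{Lemma}

\begin{proof}
We prove the same alternative, by induction, for all $l$ in the walk with $\beta_l(\hb)>0$. For these $l$ we have $m_l\geq2$. The case $l=i$ is clear, so let $l>i$.

\emph{Case 1: $\beta'(\hb)=0$.} By \eqref{eq:facet}, $D'(\hb)\geq1$. If $m'\geq2$, then $D(\hb)\geq0$ by Lemma~\ref{wall}(3). Let $m'=1$. Then there are integers $\delta,a,r,y$ with
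\[
\gb=(\delta\bb+a\ub-\fb)/m,\qquad\hb=r\gb+y\ub .
\]
Here $r=\phi_l(\hb)\geq1$, $r+y=D'(\hb)\geq1$ and $0<r\delta=m\beta(\hb)<m$.

If $m=2$, then $\hb=(\bb+a'\ub-\fb)/2$, and $a'$ is odd by (W1). As $m_j\geq3$ we have $l<j$, so $\phi_{l+1}(\hb)>0$, which means $a'>0$. If $a'=1$, then $\hb$ is $l$-critical. Otherwise $D(\hb)\geq0$.

Let $m\geq3$. We have $D(\hb)=y+\lfloor ra/m\rfloor-1$, which is nonnegative if $a\geq m$. If $a<m$, then $a=m-\delta$ by Lemma~\ref{special}, and $D(\hb)=y+r-2$. This is negative only if $y=1-r$, and then $\hb$ is $l$-critical.

\emph{Case 2: $\beta'(\hb)>0$.} If $D'(\hb)\geq0$, we apply Lemma~\ref{wall}(3). Otherwise $\hb$ is $(l-1)$-critical, say $\hb=\theta\bb+(1-\theta)\gb-\eta\ub$ with $0<\eta<1$. Then $\gamma'=m'-1$ in \eqref{eq:z}, and with $k=\phi_l(\hb)=m'(1-\theta)$ we get
\[
\hb=\bb+k(\zb^--\bb)+y\ub,\qquad y=-k\alpha'/m'-\eta .
\]
The integer $y$ is at least $-k$. If $y>-k$, then $D(\hb)\geq0$ by Lemma~\ref{wall}(2).

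Let $y=-k$, so that $\zb^--\ub=\bb+(\hb-\bb)/k$. If $k\geq2$, this point lies in $\omega_H$. But $\beta'(\zb^--\ub)<1$ and $D'(\zb^--\ub)=-1$, contrary to Lemma~\ref{interior}. So $k=1$, and by Lemma~\ref{wall}(1),
\[
\hb=\zb^--\ub=\bb+(s-1)\ub-\zb^+=(\delta\bb+a\ub-\fb)/m
\]
with $0<\delta<m$ and $a>0$. If $a\geq m$, then $D(\hb)\geq0$. Otherwise $a=m-\delta$, trivially if $m=2$ and by Lemma~\ref{special} if $m\geq3$. So $\hb$ is $l$-critical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Assume (a), (b) and (c). By Theorem~\ref{main} we must rule out an equation
\[
\bb+\ub_j+\ub_{j+1}=\cb+\cb'+\hb,\qquad\cb,\cb'\in\omega_H,\ \hb\in H_+.
\]
In such an equation $0<\beta_j(\cb),\beta_j(\cb')<1$. By (W1), no $j$-coordinate of $\cb$ or $\cb'$ is an integer. For $t=1,2,3$ let $\Phi_t$ be the sum of the fractional parts of the $t$th $j$-coordinates of $\cb,\cb',\hb$. These are positive integers, and $\Phi_1=1$. By Lemma~\ref{interior},
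\begin{equation}\label{eq:two}
2=D_j(\cb)+D_j(\cb')+D_j(\hb)+\Phi_2+\Phi_3\geq D_j(\hb)+\Phi_2+\Phi_3 .
\end{equation}
Thus $D_j(\hb)\leq0$, and \eqref{eq:facet} gives $\beta_j(\hb)>0$. Hence $m_j\geq3$, and no $j$-coordinate of $\hb$ is an integer. By (W2), two of the $\Phi_t$ add up to $3$. So $\Phi_2+\Phi_3\geq3$ and $D_j(\hb)<0$.

By Lemma~\ref{boundary} we may assume that $\hb$ is $j$-critical, with $\delta,r,\wb$ as in \eqref{eq:critical}. Then $\Phi_1+\Phi_2=3$ and $D_j(\hb)=-1$, so \eqref{eq:two} forces $\Phi_3=1$. This means that the last coordinates of $\cb$ and $\cb'$ have fractional parts $a/m_j$ and $a'/m_j$ with $a+a'=r$. In $G_j$ we have $\cb=-a\wb$ and $\cb'=-a'\wb$. Since $r\delta<m_j$, it follows that
\[
\Phi_1=\Bigl(1-\frac{a\delta}{m_j}\Bigr)+\Bigl(1-\frac{a'\delta}{m_j}\Bigr)+\frac{r\delta}{m_j}=2,
\]
a contradiction. So $\bb$ is an Ulrich element.

Conversely, let $\bb$ be an Ulrich element. Fix $i$, and put $m=m_i$ and $\tau=\{\ub_i,\ub_{i+1}\}$. Let $B$ be the set of lattice points whose $i$-coordinates satisfy $0<\beta<1$ and $0\leq\lambda,\lambda'\leq1$. Then $B\subseteq S_\tau\subseteq G(\omega_H)$ by Theorem~\ref{main}. Therefore
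\begin{equation}\label{eq:anti}
\text{no two points of $B$ differ by an element of $H_+$.}
\end{equation}
In particular $0<\lambda,\lambda'<1$ on $B$, since otherwise we could add or subtract $\ub_i$ or $\ub_{i+1}$. So (W1) holds, and $B$ represents each nonzero class of $G_i$ exactly once.

(a): A lattice point of $\Delta_i$ other than a vertex lies in $B$. Let $\hb\in B$ have coordinates $h_1/m,h_2/m,h_3/m$. There are $m-2$ points $\cb\in B$ with $\cb+\hb\neq0$ in $G_i$. By \eqref{eq:anti} and (W1), for each of them some coordinate of $\cb+\hb$ exceeds $1$. The $t$th coordinate does so for exactly $h_t-1$ points $\cb\in B$. Hence $h_1+h_2+h_3-3\geq m-2$, and $\hb\notin\Delta_i$.

(b): If $\zb_i^-+\zb_i^+=\bb+s\ub_i$ with $s\leq1$, then
\[
\bb+\vb_\tau=\zb_i^-+\zb_i^++((1-s)\ub_i+\ub_{i+1}),
\]
contrary to Theorem~\ref{main}.

(c): Suppose $m\geq3$ and $\hb=(\pb-\qb+k\rb)/m\in H$ with $-1\leq k\leq m-2$. If $k=-1$, let $\cb=\hb+\qb+\rb$. Otherwise, as $k$ is coprime to $m$ by (W1), there is $1\leq t\leq m-2$ with $tk\equiv1$ modulo $m$, and we let $\cb=(t\pb+(m-t)\qb+\rb)/m$. In both cases $\cb$ and $\cb+\hb$ lie in $B$, contrary to \eqref{eq:anti}.
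\end{proof}

\section{Isolated cyclic quotient singularities in dimension $3$}\label{sec:cyclic}

Let $N\geq2$, and let $w_1,w_2,w_3$ be integers coprime to $N$. Put
\[
\Lambda=\{\cb\in\ZZ^3: w_1c_1+w_2c_2+w_3c_3\equiv0 \bmod N\},\qquad H=\Lambda\cap\NN^3.
\]
This is the semigroup of the singularity $\frac1N(w_1,w_2,w_3)$. The set $\omega_H$ consists of the elements of $H$ with positive entries. We apply the previous results with the lattice $\Lambda$ in place of $\ZZ^3$.

\begin{Theorem}\label{cyclic}
An element $\bb\in\omega_H$ is an Ulrich element if and only if one of the following holds:
\begin{enumerate}
\item[(1)] $\bb=(1,1,1)$, in which case $K[H]$ is Gorenstein;
\item[(2)] after a permutation of the coordinates, $\bb=(1,1,2)$ and
\[
(w_1,w_2,w_3)\equiv w_1\Bigl(1,-q,\frac{N+q-1}{2}\Bigr) \bmod N,
\]
where $0<q<N$, $N+q$ is odd, and all the entries $\kappa_i\geq2$ of the continued fraction $N/q=\kappa_1-1/(\kappa_2-1/(\cdots))$ are even.
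\end{enumerate}
\end{Theorem}

\begin{proof}
Suppose that two entries of $\bb$, say $b_1$ and $b_2$, are at least $2$. Choose $\cb=(1,1,y)\in\Lambda$ with $1\leq y\leq N$. Both $\cb$ and $\bb+(0,0,N)-\cb$ are in $\omega_H$, and $(0,0,N)$ belongs to a Newton simplex. By Theorem~\ref{main}, $\bb$ is not an Ulrich element. So we may assume $\bb=(1,1,m)$. If $m=1$, then $E=0$.

Let $m\geq2$, and define $0<q<N$ by $w_2\equiv-qw_1$. The Hilbert basis of the facet $c_3=0$ is
\[
\ub_0=(N,0,0),\quad\ub_1=(q,1,0),\quad\dots,\quad\ub_t=(0,N,0),
\]
where $t\geq2$ and $\ub_{i-1}+\ub_{i+1}=\kappa_i\ub_i$, with $\kappa_i$ the entries of the continued fraction of $N/q$. We have $m_i=m$ on this facet and $m_i=1$ on the other two.

Suppose that $m\geq3$ and that $\bb$ is an Ulrich element. There is an element $(q',0,1)\in H$ with $0<q'<N$. It equals $(\bb-\ub_1+a\ub_0)/m$ for the integer $a=(mq'+q-1)/N$, and $0<a\leq m$. By (W1) and Theorem~\ref{three}(c), $a=m-1$. Hence $\bb\equiv\ub_0+\ub_1$ modulo $m\Lambda$. By symmetry, $\bb\equiv\ub_{t-1}+\ub_t$ as well.

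Write $\ub_0+\ub_1=A_i\ub_i+B_i\ub_{i+1}$ for $0\leq i<t$. Then $A_0=1$, $B_{i+1}=-A_i$, and $B_{t-1}\equiv1$ modulo $m$. By (W2), for each $i$ one of $A_i-1$, $B_i-1$, $A_i+B_i$ is divisible by $m$. As $m\geq3$, $B_i\equiv-1$ implies $A_i\equiv1$. By induction $B_i\equiv-1$ for $1\leq i<t$, a contradiction.

Finally let $m=2$. Conditions (b) and (c) of Theorem~\ref{three} are vacuous, and (a) says that $\bb\equiv\ub_i+\ub_{i+1}$ modulo $2\Lambda$ for $0\leq i<t$. This holds if and only if all $\kappa_i$ are even and
\[
\frac{\bb+\ub_0+\ub_1}{2}=\Bigl(\frac{N+q+1}{2},1,1\Bigr)\in\Lambda.
\]
These are the conditions in (2).
\end{proof}

\begin{Example}\label{seven}
Since $7/2=4-1/2$, the point $\bb=(1,1,2)$ is an Ulrich element for $\frac17(1,5,4)$. One can also see this directly. The module $E$ is spanned by the monomials of $\omega_R$ with last exponent $1$, and
\[
G(E)=\{(5,1,1),\ (2,3,1),\ (1,6,1)\}.
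\]
It has rank one over the ring of the facet $c_3=0$. This facet has Hilbert basis $(7,0,0)$, $(2,1,0)$, $(1,4,0)$, $(0,7,0)$, so its multiplicity is $3$. Thus $\mu(E)=e(E)=3$.

Now let $J=(x_1^7-x_2^7,\,x_1^7-x_3^7)$. As $x_3^7E=0$, we have $JE=(x_1^7,x_2^7)E$. Hence $e(J,E)=\dim_KE/JE=7$, and the inclusion \eqref{eq:HJS} fails. So the slim hypothesis cannot be omitted from \cite[Theorem 3.2]{HJS}, and the notion of Ulrich element used in \cite{EMNW} is strictly stronger than that of \cite{HJS}.
\end{Example}

\begin{thebibliography}{99}

\bibitem{BF} V.~Barucci, R.~Fr\"oberg, \emph{One-dimensional almost Gorenstein rings}, J. Algebra \textbf{188} (1997), 418--442.

\bibitem{BH} W.~Bruns, J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{EMNW} K.~Eto, N.~Matsuoka, T.~Numata, K.-i.~Watanabe, \emph{Almost Gorenstein simplicial semigroup rings}, arXiv:2406.05781.

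\bibitem{Fulton} W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov, A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem{GTT} S.~Goto, R.~Takahashi, N.~Taniguchi, \emph{Almost Gorenstein rings -- towards a theory of higher dimension}, J. Pure Appl. Algebra \textbf{219} (2015), 2666--2712.

\bibitem{GW} S.~Goto, K.-i.~Watanabe, \emph{On graded rings, II ($\ZZ^n$-graded rings)}, Tokyo J. Math. \textbf{1} (1978), 237--261.

\bibitem{HJS} J.~Herzog, R.~Jafari, D.~I.~Stamate, \emph{Ulrich elements in normal simplicial affine semigroups}, arXiv:1909.06846.

\bibitem{MS} D.~R.~Morrison, G.~Stevens, \emph{Terminal quotient singularities in dimensions three and four}, Proc. Amer. Math. Soc. \textbf{90} (1984), 15--20.

\bibitem{Nari} H.~Nari, \emph{Symmetries on almost symmetric numerical semigroups}, Semigroup Forum \textbf{86} (2013), 140--154.

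\bibitem{White} G.~K.~White, \emph{Lattice tetrahedra}, Canad. J. Math. \textbf{16} (1964), 389--396.

\end{thebibliography}

\end{document}
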